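\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Anomalous Random Neural Networks without Resetting:\\
Steady State, Stability Threshold and Heavy-Tailed Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study open random neural networks with positive and negative signals in
which every input and every neuron has its own renewal clock, with an
arbitrary waiting time density. The master equation of Zhang and Li restarts
all clocks after each event. We remove this assumption and determine the
long-time behavior. The firing rates converge to unique limits. For
unbounded waiting times of finite mean, these limits give a necessary and
sufficient condition for a steady state, which is unique and attracts every
initial condition. The threshold can be computed from the master equation at
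finite time, with an explicit error bound. Examples show that the classical
condition based on mean rates is neither necessary nor sufficient. For power
laws of infinite mean we prove a scaling limit governed by a closed rate
equation. We also give explicit steady states for networks with resetting.
\end{abstract}

\maketitle

\section{Introduction}

The random neural network (RNN) of Gelenbe describes neurons with integer
potentials that exchange excitatory and inhibitory signals
\cite{G1989,G1991}. Its usefulness rests on a theorem that gives a steady
state together with a condition for its existence. That theorem assumes
exponential waiting times.

Zhang and Li \cite{ZL} introduced the anomalous RNN, with arbitrary waiting
times, and derived its master equation by the method of Aquino and Dentz
\cite{AD}. Their derivation draws all waiting times afresh whenever any
event occurs. A spike at one neuron thus erases the memory of all others,
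and the intervals between external signals no longer have the prescribed
density. They do not determine whether a steady state exists.

Queueing theory settles several special cases. Stability is understood for
single queues with negative arrivals \cite{GGS}. It is also understood for
general networks without inhibition \cite{BF}, by a monotonicity that
inhibition destroys. Product forms survive for Poisson inputs and special
service disciplines \cite{Chao,Boch}. For waiting times of infinite mean,
scaling limits are known for a single server \cite{BGS,AC}. Recently
Rouatbi, Muzy and Syriani \cite{RMS} proposed an RNN with Markov-modulated
firing and left its stability as an open question. We know of no stability
criterion for networks that combine inhibition, feedback and general waiting
times.

Here we obtain such a criterion for clocks that are never reset. Theorem 1
gives the firing rates, the growth rates of the potentials and the steady
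state. Theorem 2 expresses the threshold through finite-time quantities.
Together they also answer the stability question of Ref.~\cite{RMS} for
networks without synchronized firing. Theorem 3 extends the infinite-mean
scaling limit of Ref.~\cite{BGS} from one queue to every open RNN.

The proofs rest on one observation: a unit difference between two copies of
the network can move, change sign or disappear, but it cannot multiply. We
combine it with the backward construction of Loynes \cite{Loynes}. Counting
differences is a familiar device for particle systems \cite{Liggett},
contraction properties of a single queue appear in Ref.~\cite{Chang}, and
contraction through a routing matrix is the method of Harrison and Reiman
\cite{HR}.

\section{Classical random neural networks}

\subsection{Model}

There are $m$ neurons with potentials $k_i\in\{0,1,2,\dots\}$. A positive
signal raises a potential by one. A negative signal lowers it by one unless
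it is zero. External positive and negative signals reach neuron $i$ in
Poisson streams of rates $\Lambda_i$ and $\lambda_i$. While $k_i>0$ the
neuron fires at rate $r_i$, losing one unit each time. The emitted signal
goes to neuron $j\ne i$ with sign $\pm$ with probability $p^\pm_{ij}$, and
otherwise leaves the network.

We write $p=p^++p^-$, $w=p^+-p^-$ and $[y]_+=\max(y,0)$. Vectors are rows,
and inequalities between them hold componentwise. Throughout the paper the
network is \emph{open}, meaning that $G=\sum_{n\ge0}p^n$ is finite. For
finite nonnegative vectors $v$ and $g$, iteration then shows that
\begin{equation}
v\le g+vp\quad\Longrightarrow\quad v\le gG. \label{open}
\end{equation}

\subsection{Signal flow process}

If the neurons fire at mean rates $x_j$, the total signal rates into neuron
$i$ are
\begin{equation}
\lambda_i^+=\Lambda_i+\sum_j x_jp^+_{ji},\qquad
\lambda_i^-=\lambda_i+\sum_j x_jp^-_{ji}. \label{flow}
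\end{equation}
Gelenbe closes these equations with
\begin{equation}
x_i=r_iq_i,\qquad q_i=\frac{\lambda_i^+}{r_i+\lambda_i^-}. \label{gel}
\end{equation}
If they have a solution with $0\le q_i<1$ for all $i$, then
$\prod_i(1-q_i)q_i^{k_i}$ is a stationary distribution \cite{G1989,G1991}.

\section{Anomalous random neural networks without resetting}

\subsection{Model}

Each neuron $i$ has a firing clock $c=ri$. It may also have clocks
$c=\Lambda i$ and $c=\lambda i$, whose ticks deliver its external positive
and negative signals. The clocks are independent renewal processes with
arbitrary waiting time densities $\psi_c$ and survival functions $\Psi_c$.
Let $N_c(t)$ be the number of ticks in $(0,t]$. From now on $\Lambda_i$,
$\lambda_i$ and $r_i$ are the reciprocals of the mean waiting times. They
are zero if the mean is infinite or the clock is absent.

A tick of the firing clock makes neuron $i$ fire if $k_i>0$, and does
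nothing otherwise. The clocks run regardless of the potentials and of each
other, as in queues with autonomous service \cite{Borovkov}. Every firing
tick carries an independent \emph{label}, equal to $(j,\pm)$ with
probability $p^\pm_{ij}$ and to ``exit'' otherwise. If the neuron fires, the
label routes the signal. We denote by $F_i(t)$ the number of firings of
neuron $i$ in $(0,t]$.

\subsection{Signal flow process with arbitrary waiting times}

Let $a_c$ be the time since clock $c$ last ticked, and let
$h_c=\psi_c/\Psi_c$. Let $M_c(k|k')$ be the probability that a tick of $c$
takes the potentials from $k'$ to $k$ under the rules above. Clock $c$ ticks
at rate $h_c(a_c)$, and only its own age then returns to zero. Thus $(k,a)$
is a Markov process, and the method of supplementary variables \cite{Cox}
gives its master equation, understood in the weak sense:
\begin{equation}
\begin{aligned}
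\Big(\partial_t+\sum_c\partial_{a_c}\Big)P(k,a,t)
 &=-\sum_c h_c(a_c)P(k,a,t),\\
P(k,a,t)\big|_{a_c=0}
 &=\sum_{k'}M_c(k|k')\int_0^\infty h_c(a_c)P(k',a,t)\,da_c .
\end{aligned}\label{master}
\end{equation}
A \emph{steady state} is an invariant probability law of $(k,a)$. We now
construct the stationary signal flow, without assuming that a steady state
exists.

\emph{Comparison of two neurons.} A \emph{removal} at neuron $i$ is a tick
of its firing clock or an incoming negative signal. It is \emph{wasted} if
it finds $k_i=0$. Let $X_i(t)$ be the number of positive signals minus the
number of removals in $(0,t]$, and let $Y_i(t)$ count the wasted removals.
Induction over the events gives
\begin{equation}
k_i(t)=k_i(0)+X_i(t)+Y_i(t),\qquad
Y_i(t)=\max_{0\le s\le t}[-k_i(0)-X_i(s)]_+ . \label{refl}
\end{equation}

Consider two copies of a neuron. A positive signal or removal that acts on
only one copy is \emph{unmatched}. A removal that acts on both and is wasted
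by exactly one is a \emph{split}. In particular, a common tick at which just
one copy fires is a split. The absolute difference of the two potentials,
which we call the gap, rises by at most one at an unmatched event. It falls
by one at a split and is unchanged at all other events. Hence on any time
interval
\begin{equation}
\#\text{splits}\le\text{initial gap}+\#\text{unmatched events}. \label{gap}
\end{equation}

\emph{Routing of selected ticks.} Call a selection of firing ticks
\emph{admissible} if the decision on each tick depends only on the tick
times of the clocks and on the labels of strictly earlier ticks. Suppose
that $D_j(t)$ ticks of neuron $j$ are selected in $(0,t]$, and that
$D^\pm_{ji}(t)$ of them have label $(i,\pm)$. Given all tick times,
\begin{equation}
D^\pm_{ji}(t)-p^\pm_{ji}D_j(t) \label{mart}
\end{equation}
is a martingale with at most $N_{rj}(t)$ steps, each bounded by one. It
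therefore has conditional mean zero. By Doob's inequality its running
maximum has conditional second moment at most $4N_{rj}(t)$. Since
$N_{rj}(t)=O(t)$, the martingale strong law shows that it is $o(t)$ almost
surely.

\emph{Stationary firing patterns.} We use the following standard result
\cite[Ch.~VII]{Asmussen}. A renewal process whose waiting time has a density
and a finite mean can be coupled, from any initial age, to its stationary
version so that their ticks coincide after an almost surely finite time. In
particular, the stationary version is mixing.

Delete the clocks of infinite mean, and take independent stationary versions
of the others on the whole time axis, with labels. This system is mixing and
hence ergodic. A \emph{pattern} $\sigma$ is an admissible selection of its
firing ticks by a measurable rule that commutes with time shifts. Let
$\rho_i(\sigma,\sigma')$ be the mean number of ticks of neuron $i$ per unit
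time on which two patterns differ. By the ergodic theorem this is also the
almost sure long-run frequency of such ticks.

Let exactly the ticks in $\sigma$ send their signals. Together with the
external signals and the firing ticks, this defines net inputs
$X^\sigma_i(t)$ for all real $t$, with $X_i^\sigma(0)=0$. They have
stationary increments, so $X_i^\sigma(t)/t$ tends to a constant drift as
$t\to\pm\infty$. Following Ref.~\cite{Loynes}, put
\begin{equation}
\kappa_i^\sigma(t)=\sup_{s\le t}\,[X_i^\sigma(t)-X_i^\sigma(s)].
\label{loynes}
\end{equation}
This is either finite for all $t$ or infinite for all $t$, and it is finite
if the drift is negative. When finite, it evolves as the potential of a
neuron driven by $X_i^\sigma$. Define a new pattern $U\sigma$ by selecting
the ticks $t$ of neuron $i$ at which $\kappa_i^\sigma(t-)>0$.

We need the following fact.
\begin{quote}
$(*)$ A neuron started empty at time $0$ and driven by $X_i^\sigma$ fires in
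accordance with $U\sigma$ at all but $o(t)$ of its ticks in $(0,t]$.
\end{quote}
If $\kappa^\sigma_i$ is finite, Eq.~(\ref{gap}) bounds the number of
exceptions by $\kappa_i^\sigma(0)$. If it is infinite, the drift is
nonnegative and every exception is a wasted removal. By Eq.~(\ref{refl})
there are then $o(t)$ of them. This proves $(*)$.

Now drive two initially empty neurons by $X_i^\sigma$ and $X_i^{\sigma'}$.
Their unmatched events come from the ticks on which $\sigma$ and $\sigma'$
differ and whose label points to $i$. By Eq.~(\ref{mart}) these have
frequency $\sum_j\rho_j(\sigma,\sigma')p_{ji}$. Equation~(\ref{gap}) and
$(*)$ give
\begin{equation}
\rho(U\sigma,U\sigma')\le\rho(\sigma,\sigma')\,p . \label{contr}
\end{equation}
The signs of the signals play no role in this contraction.

Let $\sigma^0$ be empty and $\sigma^{n+1}=U\sigma^n$. Then
$\sum_n\rho(\sigma^{n+1},\sigma^n)\le rG<\infty$, so almost surely each tick
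changes its status finitely often. The limit $\sigma^*$ is a pattern, and
$\rho(\sigma^n,\sigma^*)\to0$. Equation~(\ref{contr}) yields
$U\sigma^*=\sigma^*$. By Eq.~(\ref{open}) with $g=0$ there is no other fixed
point.

We write $\kappa_i=\kappa_i^{\sigma^*}$, and we \emph{define} $x_i$ as the
rate of the ticks of neuron $i$ in $\sigma^*$. This definition replaces
Eq.~(\ref{gel}). With $\lambda_i^\pm$ given by Eq.~(\ref{flow}), the drift
of $X_i^{\sigma^*}$ is
\begin{equation}
\delta_i=\lambda_i^+-\lambda_i^--r_i
        =\Lambda_i-\lambda_i-r_i+\sum_jx_jw_{ji}. \label{drift}
\end{equation}

\subsection{Long-time behavior}

Start the actual network from any potentials and ages. Couple each clock of
finite mean to its stationary version. Give common ticks the same label and
all other ticks independent labels. A clock of infinite mean ticks $o(t)$
times, so only $o(t)$ ticks up to time $t$ are not common to the two
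systems.

\emph{Firing rates.} Let $v_i\le r_i$ be the upper long-run frequency of the
common ticks of neuron $i$ at which the actual firing disagrees with
$\sigma^*$. These ticks form an admissible selection. Compare $k_i$ with an
initially empty neuron driven by $X_i^{\sigma^*}$. By Eq.~(\ref{mart}) their
unmatched events have upper frequency at most $(vp)_i$.
Equation~(\ref{gap}), fact $(*)$ and $U\sigma^*=\sigma^*$ give $v\le vp$, so
$v=0$. It follows that $X_i(t)/t\to\delta_i$. With Eq.~(\ref{refl}) we
obtain, almost surely,
\begin{equation}
\frac{F_i(t)}{t}\to x_i,\qquad
\frac{k_i(t)}{t}\to[\delta_i]_+,\qquad
\frac{Y_i(t)}{t}\to[-\delta_i]_+ . \label{lln}
\end{equation}

\emph{Neurons with negative drift.} Suppose $\delta_i<0$. Then $\kappa_i$ is
finite, and the removals it wastes form a stationary ergodic process of rate
$-\delta_i>0$. Between $k_i$ and $\kappa_i$ there are $o(t)$ unmatched
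events and hence $o(t)$ splits.

Suppose that the window $(t-l,t]$ contains a removal wasted by $\kappa_i$,
but no unmatched event and no split. Both potentials vanish at that removal
and then move together, so $k_i(t)=\kappa_i(t)$. The long-run fraction of
time with $k_i\ne\kappa_i$ is therefore at most the probability that
$\kappa_i$ wastes no removal in a window of length $l$. This probability
tends to zero as $l\to\infty$. Thus $k_i=\kappa_i$ outside a set of times of
density zero, and the ergodic theorem for $\kappa$ gives the time averages
of these potentials.

\emph{Convergence to a steady state.} Suppose that all means are finite and
all $\delta_i<0$. Then $\kappa$ is a finite stationary trajectory of the
network. Let $\zeta$ be a time, determined by the clocks, after which all
ticks are common. Condition on all tick times and on the labels up to
$\zeta$. Let $g_i=|k_i(\zeta)-\kappa_i(\zeta)|$, and let $D_i(t)$ be the
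conditional mean number of splits between $k_i$ and $\kappa_i$ in
$(\zeta,t]$.

After $\zeta$, every unmatched event is a signal emitted at a split.
Equations~(\ref{gap}) and (\ref{mart}) give $D(t)\le g+D(t)p$, so that
$D(t)\le gG$ for all $t$. Hence there are finitely many splits and unmatched
events. After the last of them, the next removal wasted by $\kappa_i$ makes
$k_i=\kappa_i$ forever. The process $(k,a)$ thus coincides with a stationary
process after a finite time. Its law converges in total variation to a limit
that does not depend on the initial condition. This limit is consequently
the unique steady state.

\emph{Necessity.} Suppose that all means are finite, and run the network in
a steady state. Equation~(\ref{lln}) excludes $\delta_i>0$. If $\delta_i=0$,
then $Y_i(t)/t\to0$. Since $Y_i$ has stationary increments, the ergodic
theorem gives $\langle Y_i(1)\rangle=0$, so neuron $i$ never wastes a
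removal.

This is impossible if $\Psi_c(t)>0$ for all $c$ and $t$. From any state
there is then a positive probability that the firing clock of $i$ ticks
$k_i+1$ times before any other clock ticks. The last of these ticks is
wasted. We have proved the main result.

\begin{theorem}
Consider an open network with arbitrary waiting time densities, and let $x$
and $\delta$ be as in Eq.~(\ref{drift}).

(a) The limits (\ref{lln}) hold almost surely from every initial condition.

(b) The time-averaged joint distribution of the potentials with $\delta_i<0$
converges almost surely to the law of the corresponding finite variables
$\kappa_i(0)$.

(c) If all mean waiting times are finite and
\begin{equation}
\lambda_i^+<r_i+\lambda_i^-\qquad\text{for all }i, \label{crit}
\end{equation}
then Eq.~(\ref{master}) has a unique steady state. The law of $(k,a)$
converges to it in total variation from every initial condition.

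(d) If all mean waiting times are finite and $\Psi_c(t)>0$ for all $c$ and
$t$, then condition (\ref{crit}) is also necessary for a steady state.
\end{theorem}

The proof uses three properties of the clocks of finite mean. Their
stationary versions are jointly ergodic, they couple to these versions in
finite time, and in (d) a firing clock can tick any number of times before
the others. Poisson clocks of positive mean rate, modulated by independent
finite irreducible Markov chains, have all three. Theorem 1, including (d),
therefore holds for the networks of Ref.~\cite{RMS} without synchronized
firing, with the modulator states in place of the ages.

\section{Examples}

\subsection{Exponential and partly exponential cases}

If all clocks are exponential and Eqs.~(\ref{flow}) and (\ref{gel}) have a
solution with $0\le q_i<1$, the product form is a steady state. Theorem 1
then identifies our $x_i$ with $r_iq_i$.

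In general, let $z_i$ be the rate of the negative signals that are not
wasted at neuron $i$. Equation~(\ref{lln}) gives the balance
\begin{equation}
x_i+z_i=\min(\lambda_i^+,\,r_i+\lambda_i^-). \label{bal}
\end{equation}
Thus $x\le\lambda^+$, and Eq.~(\ref{flow}) gives
$\lambda^+\le\Lambda(I-p^+)^{-1}$. The explicit inequalities
\[
[\Lambda(I-p^+)^{-1}]_i<r_i+\lambda_i,\qquad i=1,\dots,m,
\]
therefore guarantee a steady state for all densities with these finite
means.

Equation~(\ref{bal}) closes for two kinds of neuron. If neuron $i$ receives
no negative signals, then $x_i=\min(\lambda_i^+,r_i)$. Suppose instead that
its firing clock is exponential and its only negative signals are external
and Poisson. Then $x_i/r_i$ and $z_i/\lambda_i$ both equal the long-run
fraction of time with $k_i>0$, so
$x_i=r_i\min\{1,\lambda_i^+/(r_i+\lambda_i)\}$. For networks built from
these two kinds, condition (\ref{crit}) involves only the means.

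\subsection{A single neuron with power-law firing}

Outside this class the means do not decide stability. Let neuron 1 receive
only Poisson inputs, with $\Lambda_1=1$ and $\lambda_1=2$, and let $r_1=6$.
Equation~(\ref{gel}) predicts $x_1=3/4$.

Omitting the firing ticks in Eq.~(\ref{loynes}) bounds $\kappa_1$ by a
stationary $M/M/1$ queue. This queue has mean $1$ and is independent of the
firing clock. The number of firings in $(0,1]$ is at most $\kappa_1(0)$ plus
the number of positive arrivals, and it is zero if the clock does not tick.
Hence $x_1\le2\eta$, where $\eta$ is the stationary probability of at least
one firing tick in $(0,1]$. For $\Psi_{r1}(t)=(1+300t)^{-1.02}$ the mean is
$1/6$, and
\[
\eta=r_1\int_0^1\Psi_{r1}(t)\,dt=1-301^{-0.02}<0.02\ln301<\tfrac18 .
\]
So in fact $x_1<1/4$.

Add a second neuron with exponential clocks, whose signals leave the network.
First take $p^-_{12}=1$, $\Lambda_2=3/2$, $\lambda_2=0$ and $r_2=1$.
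Equation~(\ref{gel}) gives $q=(1/8,6/7)$ and predicts stability. However,
$\delta_2=1/2-x_1>1/4$, so $k_2$ grows linearly. Next take $p^+_{12}=1$,
$\Lambda_2=\lambda_2=0$ and $r_2=1/2$. Now Eq.~(\ref{gel}) gives $q_2=3/2$,
yet $\delta_1=-7$ and $\delta_2<-1/4$, so the network is stable. The
classical condition is thus neither sufficient nor necessary.

The same holds for Markov-modulated firing. Let the clock of neuron 1 have
rate $60$ when on and rate $0$ when off. Let it switch on at rate $0.01$ and
off at rate $0.09$. Then $r_1=6$ and $\eta\le0.11$. Replacing a modulated
rate by its average, the approximation used in Ref.~\cite{RMS}, can
therefore misjudge stability in either direction.

\subsection{Networks with resetting}

For comparison we find steady states of the model of Ref.~\cite{ZL}, in
which all clocks restart after each event and the earliest one determines
the next event. That paper treats the minimum waiting time as independent of
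$k$, but it also switches off the firing clocks of empty neurons. We
consider both conventions.

(i) All clocks compete, and a tick at an empty neuron only causes a reset.
For arbitrary densities, put
$b_c=\int_0^\infty\psi_c\prod_{c'\ne c}\Psi_{c'}\,dt$.

(ii) The firing clocks of empty neurons do not compete. Here we assume
$\Psi_c=\Psi^{b_c}$ for a common survival function $\Psi$.

Let $B(k)$ be the sum of $b_c$ over the competing clocks, and let $\mu(k)$
be the mean time to the next event. In both cases clock $c$ wins with
probability $b_c/B(k)$. In case (ii) this follows by integrating
$-b_c\Psi^{B(k)-1}\Psi'$. The sequence of events is therefore that of a
classical RNN with rates $b_c$. Reductions to effective Markov rates are
known for reaction networks \cite{ZZ}.

Assume that all $b_c>0$, that $\mu(0)<\infty$, and that Eqs.~(\ref{flow})
and (\ref{gel}) with rates $b_c$ have a solution with $0<q_i<1$. The chain
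of potentials at successive events has the finite invariant measure
$B(k)\prod_iq_i^{k_i}$. This measure is positive everywhere and every state
leads to $0$, so the chain is irreducible and positive recurrent. Its visits
to $0$ are regeneration times. The cycle length has a density, and it has a
finite mean because $\mu(k)\le\mu(0)$. The limit theorem for regenerative
processes \cite[Ch.~VI]{Asmussen} makes the limiting probability of $k$
proportional to the mean time spent there per cycle:
\begin{equation}
\lim_{t\to\infty}P(k,t)\ \propto\ B(k)\,\mu(k)\prod_iq_i^{k_i}.
\label{reset}
\end{equation}
In case (i) the prefactor is constant, and the product form is exact. In
case (ii), take $\Psi_c(t)=(1+t/\tau_0)^{-\beta_c}$ with arbitrary
exponents. Then $b_c=\beta_c$, the condition $\mu(0)<\infty$ reads $B(0)>1$,
and the prefactor is $\tau_0B(k)/[B(k)-1]$.

\section{Rate equations}

We return to networks without resetting.

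\subsection{The threshold from the master equation at finite time}

The rates $x_i$ were defined through the infinite past. We now approximate
them on a finite interval. Delete the clocks of infinite mean, which leaves
$x$ unchanged. Start Eq.~(\ref{master}) from $k=0$ with stationary ages, and
put
\begin{equation}
\begin{aligned}
f_i(T)&=\frac{\langle F_i(T)\rangle}{T}
 =\frac1T\int_0^Tdt\sum_{k:\,k_i>0}\int h_{ri}(a_{ri})P(k,a,t)\,da,\\
\delta_i(T)&=\frac{\langle X_i(T)\rangle}{T}
 =\Lambda_i-\lambda_i-r_i+\sum_jf_j(T)w_{ji},\\
\epsilon_i(T)&=\frac{\langle k_i(T)\rangle}{T}-[\delta_i(T)]_+ .
\end{aligned}\label{finite}
\end{equation}
Both $F_i(T)$ and $k_i(T)$ are bounded by $\sum_cN_c(T)$, and
$\sum_cN_c(T)/T$ converges in mean. Their limits in Eq.~(\ref{lln})
therefore also hold in mean, and $\epsilon(T)\to0$.

Consider a second network with the same ticks and labels, whose potentials
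are set to zero at the times $T,2T,\dots$. We mark its quantities with a
bar, and we do not count the emptying as a removal. In each period it has
the law of the original network on $(0,T]$. Thus
\[
\langle\bar F_i(nT)\rangle=nTf_i(T),\quad
\langle\bar X_i(nT)\rangle=nT\delta_i(T),\quad
\langle\bar Y_i(nT)\rangle=n\langle k_i(T)\rangle-nT\delta_i(T).
\]

Let $H_i$ be the potential of a single neuron that starts empty, is driven
by $\bar X_i$, and is never emptied. By Eq.~(\ref{refl}) it wastes at least
$[-\bar X_i(nT)]_+$ removals up to time $nT$. The mean of this number is at
least $nT[-\delta_i(T)]_+$. Since $H_i\ge\bar k_i$, every removal wasted by
$H_i$ is also wasted by $\bar k_i$. The mean number of ticks at which
exactly one of the two fires is therefore at most
\[
\langle\bar Y_i(nT)\rangle-nT[-\delta_i(T)]_+=nT\epsilon_i(T).
\]

Let $D_i$ be the mean number of ticks in $(0,nT]$ at which exactly one of
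$k_i$ and $\bar k_i$ fires. By Eqs.~(\ref{gap}) and (\ref{mart}), the
corresponding mean for $k_i$ and $H_i$ is at most $(Dp)_i$. Hence
$D\le nT\epsilon(T)+Dp$, and Eq.~(\ref{open}) gives $D\le nT\epsilon(T)G$.
Since $|f(nT)-f(T)|\le D/(nT)$, letting $n\to\infty$ proves the following.

\begin{theorem}
For every $T>0$, componentwise,
\begin{equation}
|x-f(T)|\le\epsilon(T)G,\qquad |\delta-\delta(T)|\le\epsilon(T)Gp,
\end{equation}
and $\epsilon(T)\to0$ as $T\to\infty$.
\end{theorem}

The error bound is itself obtained from the solution up to time $T$. Every
nonzero $\delta_i$ therefore has its sign certified at some finite $T$. The
same proof applies to Markov-modulated clocks.

\subsection{Rate equation for infinite mean waiting times}

If all means are infinite, then $x=\delta=0$ and a finer scale is needed.
Let all clocks start at age zero, with
\[
\Psi_c(t)\sim\frac{(\tau_c/t)^{\beta_c}}{\Gamma(1-\beta_c)}
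\quad(t\to\infty),\qquad 0<\beta_c<1,\qquad \beta=\max_c\beta_c .
\]
As $T\to\infty$, the processes $T^{-\beta}N_c(Tt)$ converge in law,
uniformly on bounded intervals, to independent continuous processes $E_c(t)$
\cite{MS}. If $\beta_c=\beta$, then $E_c$ is the inverse of the stable
subordinator with Laplace exponent $(\tau_cu)^\beta$. For the other clocks,
and for absent ones, $E_c=0$.

The support of $dE_c$ has Lebesgue measure zero, while the mean of $dE_c$
has a density proportional to $t^{\beta-1}$. By independence and Fubini's
theorem, almost surely no $dE_c$ gives mass to the support of another. We
write $S_i$ for the support of $dE_{ri}$. We also use two standard facts
about a continuous function $y$ of bounded variation: $|dy|$ gives no mass
to $\{y=0\}$, and $d|y|=\operatorname{sgn}(y)\,dy$.

For any continuous functions $A_j$ with $A_j(0)=0$ and
$0\le dA_j\le dE_{rj}$, define
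\begin{equation}
Z_i=E_{\Lambda i}-E_{\lambda i}-E_{ri}+\sum_jA_jw_{ji},\qquad
V_i(t)=-\min_{0\le s\le t}Z_i(s),\qquad K_i=Z_i+V_i. \label{K}
\end{equation}
The measure $dV_i$ is carried by $\{K_i=0\}$, on which $dK_i$ vanishes. Thus
$dV_i=-1[K_i=0]\,dZ_i$. Since $w_{ii}=0$, the restriction of $dZ_i$ to $S_i$
is $-dE_{ri}$. Therefore
\begin{equation}
1_{S_i}\,dV_i=1[K_i=0]\,dE_{ri}. \label{sing}
\end{equation}

\emph{Limit points.} The increments of $F_i$ are bounded by those of
$N_{ri}$. The processes $T^{-\beta}F_i(Tt)$ are thus tight jointly with the
clocks. Every limit point $A_i$ is continuous and satisfies
$0\le dA_i\le dE_{ri}$. The martingales (\ref{mart}) are of order
$T^{\beta/2}$ and vanish in the limit. By Eq.~(\ref{refl}), the rescaled
$X_i$, $Y_i$ and $k_i$ converge along the same subsequence to $Z_i$, $V_i$
and $K_i$.

Now $Y_i$ is the sum of $N_{ri}-F_i$ and the number of wasted negative
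signals. The increments of the latter are bounded by those of
$\sum_{c\ne ri}N_c$, so its limit gives no mass to $S_i$. Hence
$1_{S_i}dV_i=dE_{ri}-dA_i$, and Eq.~(\ref{sing}) yields
\begin{equation}
A_i(t)=\int_0^t1[K_i(s)>0]\,dE_{ri}(s). \label{A}
\end{equation}
Equations~(\ref{K}) and (\ref{A}) form a closed rate equation.

\emph{Uniqueness.} Let $\Delta$ denote the difference between two solutions
with the same $E_c$. Where $\Delta K_i\ne0$, the larger potential is
positive and its $V_i$ does not increase. There we have
$\operatorname{sgn}(\Delta K_i)\,d\Delta V_i=-|d\Delta V_i|$. Where
$\Delta K_i=0$, we have $d\Delta V_i=-d\Delta Z_i$. Together these give
\[
d|\Delta K_i|+|d\Delta V_i|\le|d\Delta Z_i|,
\]
which is the continuous form of Eq.~(\ref{gap}). Equations~(\ref{sing}) and
(\ref{A}) give $d\Delta A_i=-1_{S_i}d\Delta V_i$. The total variations $v_i$
of $\Delta A_i$ on $[0,t]$ therefore satisfy
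\[
v_i\le\int_0^t|d\Delta V_i|\le\int_0^t|d\Delta Z_i|\le(vp)_i .
\]
By Eq.~(\ref{open}), $v=0$. All limit points are thus the same function of
the $E_c$, which proves our last result.

\begin{theorem}
For every open network with these power-law clocks, Eqs.~(\ref{K}) and
(\ref{A}) almost surely have exactly one continuous solution. For any
initial potentials, $T^{-\beta}\big(k(Tt),F(Tt)\big)$ converges in law to
$\big(K(t),A(t)\big)$, uniformly on bounded intervals.
\end{theorem}

For one neuron without negative signals and with Mittag-Leffler waiting
times, this is Theorem 3.6 of Ref.~\cite{BGS}.

Suppose that some positive input $\Lambda i$ has the exponent $\beta$. Then
\[
K_i(1)\ge E_{\Lambda i}(1)-\sum_{c\ne\Lambda i}E_c(1).
\]
The right side is positive with positive probability, because
$E_{\Lambda i}(1)$ is unbounded and independent of the other terms. The
potentials then have no limiting probability distribution, however short the
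time scales $\tau_c$ of firing and inhibition are. For example, take one
neuron whose three clocks have $\Psi_c(t)=(1+t/\tau_0)^{-3/4}$. Its potential
spreads on the scale $t^{3/4}$. With resetting, the same neuron converges to
the steady state (\ref{reset}) with $q=1/2$.

\section{Conclusion}

We have determined the long-time behavior of open anomalous RNNs without the
resetting assumption of Ref.~\cite{ZL}. For arbitrary waiting time densities
the firing rates are unique, and they fix the linear growth rate of every
potential. For unbounded waiting times of finite mean, a steady state exists
exactly when condition (\ref{crit}) holds, and it is then unique and
globally attracting. The threshold depends on more than the means. We have
no closed formula for it in general, but Theorem 2 locates it to any
accuracy. For power laws of infinite mean the rescaled potentials obey the
rate equation (\ref{K}), (\ref{A}), and resetting can create a steady state
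where there would otherwise be none. The method does not cover closed
networks, or firing clocks that restart when a neuron becomes active. These
cases are left for future work.

\end{document}
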